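\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.6cm,right=3.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Def}[1]{\emph{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gen}{\mathfrak{G}}
\newcommand{\Min}{\mathfrak{M}}
\newcommand{\Trees}{\mathbf{S}(\mathfrak{G})}
\newcommand{\Leaf}{{\bot}}
\newcommand{\Comp}{\mathbin{\bar{\circ}}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Tr}{\mathfrak{r}}
\newcommand{\Ts}{\mathfrak{s}}
\newcommand{\Tt}{\mathfrak{t}}
\newcommand{\SetE}{\mathcal{E}}
\newcommand{\SetN}{\mathcal{N}}
\newcommand{\SetP}{\mathcal{P}}
\newcommand{\SetQ}{\mathcal{Q}}
\newcommand{\SetR}{\mathcal{R}}
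\newcommand{\SetS}{\mathcal{S}}
\newcommand{\Ga}{\mathtt{a}}
\newcommand{\Gb}{\mathtt{b}}
\newcommand{\Gc}{\mathtt{c}}

\title[Last mismatches and patterns]
    {Last mismatches and pattern avoidance in syntax trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    A theorem of Giraudo expresses the formal sum of the syntax trees avoiding
    some patterns as an alternating sum indexed by sets of minimal consistent
    words. We give a short proof of it, for arbitrary alphabets and possibly
    infinite sets of patterns. The proof rests on one rule: exclude each pattern
    at the last subtree where it disagrees with a given tree, unless it has been
    excluded earlier. This rule writes down a minimal consistent word directly,
    and the theorem follows by reading off one coefficient.
\end{abstract}

\maketitle

\begin{small}
\tableofcontents
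\end{small}

\section*{Introduction}
Many families of combinatorial objects can be encoded by planar rooted trees in
which some local configurations are forbidden. This happens in particular for
the elements of a nonsymmetric operad having a convergent presentation. To count
such trees, it is natural to cut them at the root and to ask which conditions the
subtrees inherit. Giraudo~\cite{Gir20} describes these conditions by
\Def{minimal consistent words}. His main result~\cite[Theorem~2.2.4]{Gir20} is an
equation, indexed by sets of such words, for the formal sum of the trees avoiding
a set $\SetP$ as factors and a set $\SetQ$ as prefixes.
\smallbreak

We prove this theorem, under its original hypothesis, from a single lemma. The
proof in~\cite{Gir20} sets up an inclusion-exclusion formula for series of
predicates and connects it with patterns through three lemmas on consistent
words. Along the way, it attaches to a tree a large consistent word and then
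passes to a minimal one contained in it, a step which needs a further argument
when there are infinitely many patterns (see Section~\ref{subsubsec:infinite}).
Here, the minimal word is given at once by Formula~\eqref{equ:word}, which works
in the same way for finite and infinite sets. The coefficient of any tree is then
an alternating sum of binomial coefficients. No result from the literature is
used.
\smallbreak

Contiguous patterns were studied earlier in~\cite{Par93,Lod05} when they have two
internal nodes, in~\cite{Row10} for binary trees, and in~\cite{GPPT12} for
ternary trees. Arbitrary finite sets of patterns are treated by Khoroshkin and
Piontkovski~\cite{KP15} and, with unambiguous grammars, by Cherkasov and
Piontkovski~\cite{CP21}. These works lead to other systems of equations, and the
proof in~\cite{Gir20} is the only previous one we know for the present system.
The theorem, the notions it involves, and the equivalence stated in our lemma are
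all due to Giraudo. Our contribution is the proof, and its ingredients have
classical counterparts. Minimal consistent words are minimal transversals of a
multipartite hypergraph, and we check minimality by the usual criterion of
private edges (see for instance~\cite{BCK18}). Such transversals are related to
triadic and polyadic concepts (see~\cite{BBKK23}), which are also built one
coordinate at a time~\cite{Wil95,Vou02}. The final binomial sum is the textbook
verification of the inclusion-exclusion principle~\cite[Section~2.1]{Sta12}.
\smallbreak

The text has two sections. Section~\ref{sec:definitions} gathers the definitions
needed to state the theorem. Section~\ref{sec:equations} contains the whole proof
(Lemma~\ref{lem:mismatch} and Theorem~\ref{thm:main}) and ends with examples.
\medbreak

\subsubsection*{General notations and conventions}
We write $[k]$ for $\{1, \dots, k\}$ and $\# X$ for the number of elements of a
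finite set $X$. Coefficients lie in a field $\K$ of characteristic zero.
\medbreak

\section{Syntax trees and patterns} \label{sec:definitions}
We recall from~\cite{Gir20} the vocabulary about trees and their series, and then
the vocabulary about patterns.
\medbreak

\subsection{Trees and series}
Both are described here through the decomposition of a tree at its root.
\medbreak

\subsubsection{Syntax trees}
An \Def{alphabet} is a set $\Gen = \bigsqcup_{k \geq 1} \Gen(k)$, of any
cardinality. The elements of $\Gen(k)$ are its \Def{letters} of \Def{arity} $k$.
A \Def{tree} is a finite planar rooted tree in which each internal node with $k$
children carries a letter of $\Gen(k)$. Let $\Trees$ be the set of all trees.
Apart from the \Def{leaf} $\Leaf$, which has no internal node, each tree has a
unique expression
\begin{equation}
    \Tt = \Ga \circ [\Tt(1), \dots, \Tt(k)],
\end{equation}
where $\Ga \in \Gen(k)$ labels the root and $\Tt(i)$ is the subtree rooted at the
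$i$-th child of the root. The \Def{corolla} $\Ga \circ [\Leaf, \dots, \Leaf]$ is
abbreviated as $\Ga$.
\medbreak

\subsubsection{Tree series}
A \Def{tree series} is a map $\mathbf{f} : \Trees \to \K$, regarded as a formal
sum of trees. Its coefficient at $\Tt$ is written
$\langle \Tt, \mathbf{f} \rangle$, and $\Tt$ \Def{appears} in $\mathbf{f}$ when
this coefficient is nonzero. For $\Ga \in \Gen(k)$, the \Def{composition}
$\Ga \Comp [\mathbf{f}_1, \dots, \mathbf{f}_k]$ of tree series is the multilinear
extension of the grafting on $\Ga$. Only trees $\Tt$ with root labeled by $\Ga$
can appear in it, and for these,
\begin{equation} \label{equ:composition}
    \left\langle \Tt, \Ga \Comp [\mathbf{f}_1, \dots, \mathbf{f}_k] \right\rangle
    = \prod_{i \in [k]} \langle \Tt(i), \mathbf{f}_i \rangle.
\end{equation}
\medbreak

\subsection{Patterns}
A \Def{pattern} is a tree different from $\Leaf$. Sets of patterns may be
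infinite.
\medbreak

\subsubsection{Prefixes and factors}
A tree $\Ts$ is a \Def{prefix} of a tree $\Tt$ if $\Tt$ is obtained by grafting
trees, possibly equal to $\Leaf$, onto the leaves of $\Ts$. It is a \Def{factor}
of $\Tt$ if it is a prefix of the subtree rooted at some node of $\Tt$. We say
that $\Tt$ \Def{prefix-avoids} (resp. \Def{factor-avoids}) a set if no element of
this set is a prefix (resp. a factor) of $\Tt$. The leaf is a prefix of every
tree, and it has no factor but itself.
\smallbreak

Let $\Tt = \Ga \circ [\Tt(1), \dots, \Tt(k)]$. Grafting onto a pattern preserves
its root and acts on its subtrees independently. Besides, a node of $\Tt$ is
either the root or a node of some $\Tt(i)$. The definitions therefore read as
follows.
\begin{itemize}
    \item[(P)] A pattern $\Ts$ is a prefix of $\Tt$ if and only if its root is
    labeled by $\Ga$ and $\Ts(i)$ is a prefix of $\Tt(i)$ for all $i \in [k]$.
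    \item[(F)] The tree $\Tt$ factor-avoids a set $\SetP$ if and only if $\Tt$
    prefix-avoids $\SetP$ and all the $\Tt(i)$ factor-avoid $\SetP$.
\end{itemize}
For two sets of patterns $\SetP$ and $\SetQ$, let $\F(\SetP, \SetQ)$ be the
formal sum of the trees that factor-avoid $\SetP$ and prefix-avoid $\SetQ$.
\medbreak

\subsubsection{Consistent words}
Let $\SetE$ be a set of patterns, $\Ga \in \Gen(k)$, and $\SetE_\Ga$ be the set
of the patterns of $\SetE$ with root labeled by $\Ga$. A \Def{word} is here a
tuple $\SetR = (\SetR_1, \dots, \SetR_k)$ of sets of trees. Words are compared
componentwise by inclusion, and their \Def{sum} $\dotplus$ is the componentwise
union.
\smallbreak

We say that $\SetR$ \Def{catches} $\Ts \in \SetE_\Ga$ at position $i$ if
$\Ts(i) \ne \Leaf$ and $\Ts(i) \in \SetR_i$. The word $\SetR$ is
\Def{$\SetE_\Ga$-consistent} if it catches each pattern of $\SetE_\Ga$ at some
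position. It is \Def{minimal} if moreover it contains no other
$\SetE_\Ga$-consistent word. Let $\Min(\SetE_\Ga)$ be the set of these minimal
words. Their components are sets of patterns, since deleting $\Leaf$ does not
affect consistency. Finally, a tree $\Tt$ with root labeled by $\Ga$ is
\Def{$\SetR$-admissible} if $\Tt(i)$ prefix-avoids $\SetR_i$ for all $i \in [k]$.
\medbreak

\section{Equations for pattern avoidance} \label{sec:equations}
We prove Giraudo's theorem and then illustrate the argument on a finite and on an
infinite set of patterns.
\medbreak

\subsection{Proof of the main result}
We first attach a minimal word to each tree prefix-avoiding the patterns. It then
remains to compare coefficients.
\medbreak

\subsubsection{Last mismatches}
The idea is to catch a pattern only at the last position where this can be done.

\begin{Lemma} \label{lem:mismatch}
    Let $\SetE$ be a set of patterns and $\Tt$ be a tree with root labeled by
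    $\Ga \in \Gen(k)$. Then, $\Tt$ prefix-avoids $\SetE$ if and only if $\Tt$ is
    $\SetR$-admissible for some $\SetR \in \Min(\SetE_\Ga)$.
\end{Lemma}
\begin{proof}
    A \Def{mismatch} of $\Ts \in \SetE_\Ga$ is a position $i$ such that $\Ts(i)$
    is not a prefix of $\Tt(i)$. By~(P), $\Tt$ prefix-avoids $\SetE$ exactly when
    every $\Ts \in \SetE_\Ga$ has a mismatch. If $\Tt$ is $\SetR$-admissible,
    then $\SetR$ catches patterns only at mismatches. This gives the ``if'' part.
    \smallbreak

    Conversely, let $m(\Ts)$ be the last mismatch of each $\Ts \in \SetE_\Ga$,
    and set, for $i = 1, \dots, k$ in this order,
    \begin{equation} \label{equ:word}
        \SetR_i := \left\{ \Ts(i) : \Ts \in \SetE_\Ga, \; m(\Ts) = i,
        \text{ and } \Ts(j) \notin \SetR_j \text{ for all } j < i \right\}.
    \end{equation}
    No tree of $\SetR_i$ is a prefix of $\Tt(i)$, so that $\Tt$ is
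    $\SetR$-admissible and $\Leaf \notin \SetR_i$. A pattern $\Ts$ not caught
    before $m(\Ts)$ is caught at $m(\Ts)$, so that $\SetR$ is consistent.
    Finally, write any tree of $\SetR_i$ as $\Ts(i)$ with $\Ts$ as
    in~\eqref{equ:word}. The pattern $\Ts$ is not caught before $i$, by its
    choice, nor after $i$, where it has no mismatch. Hence, any consistent word
    contained in $\SetR$ keeps $\Ts(i)$ in its $i$-th component, and $\SetR$ is
    minimal.
\end{proof}
\medbreak

\subsubsection{Extraction of coefficients}
The following statement is~\cite[Theorem~2.2.4]{Gir20}. Its inner sum has one
term for each nonempty set of minimal words, $\ell$ being the cardinality of this
set.

\begin{Theorem}[Giraudo] \label{thm:main}
    Let $\SetP$ and $\SetQ$ be sets of patterns on an alphabet $\Gen$. If
    $\Min((\SetP \cup \SetQ)_\Ga)$ is finite for every $\Ga \in \Gen$, then
    \begin{equation} \label{equ:main}
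        \F(\SetP, \SetQ) = \Leaf +
        \sum_{\substack{k \geq 1 \\ \Ga \in \Gen(k)}} \;
        \sum_{\substack{
            \ell \geq 1 \\
            \{\SetR^{(1)}, \dots, \SetR^{(\ell)}\}
                \subseteq \Min((\SetP \cup \SetQ)_\Ga) \\
            (\SetS_1, \dots, \SetS_k)
                = \SetR^{(1)} \dotplus \cdots \dotplus \SetR^{(\ell)}}}
        \hspace{-1.5em} (-1)^{1 + \ell} \;
        \Ga \Comp [\F(\SetP, \SetS_1), \dots, \F(\SetP, \SetS_k)].
    \end{equation}
\end{Theorem}
\begin{proof}
    The leaf has coefficient $1$ on both sides. Let
    $\Tt = \Ga \circ [\Tt(1), \dots, \Tt(k)]$. On the right, only the finitely
    many terms attached to $\Ga$ can involve $\Tt$. If some $\Tt(i)$ has a factor
    in $\SetP$, then $\Tt$ has coefficient $0$ on both sides, by~(F)
    and~\eqref{equ:composition}.
    \smallbreak

    Otherwise, let $A$ be the set of the words
    $\SetR \in \Min((\SetP \cup \SetQ)_\Ga)$ for which $\Tt$ is
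    $\SetR$-admissible, and let $n := \# A$. By~(F), $\Tt$ appears on the left
    exactly when it prefix-avoids $\SetP \cup \SetQ$, that is, by
    Lemma~\ref{lem:mismatch}, when $n \geq 1$. On the right, since avoiding a
    union means avoiding each of its members, \eqref{equ:composition} shows that
    the composition indexed by $\{\SetR^{(1)}, \dots, \SetR^{(\ell)}\}$ has
    coefficient $1$ at $\Tt$ if this set is included in $A$, and $0$ if not. The
    coefficient of $\Tt$ on the right is thus
    \begin{equation}
        \sum_{\ell = 1}^{n} (-1)^{1 + \ell} \binom{n}{\ell} =
        \begin{cases}
            1 - (1 - 1)^n = 1 & \text{if } n \geq 1, \\
            0 & \text{if } n = 0,
        \end{cases}
    \end{equation}
    as it is on the left.
\end{proof}
\medbreak

\subsection{Examples and remarks}
The proof is complete, and what follows only comments on it.
\medbreak

\subsubsection{A finite set of patterns}
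Let $\Ga$ and $\Gb$ be binary letters and $\Gc$ be a ternary one. Take
$\SetQ := \emptyset$ and let $\SetP$ consist of the three patterns
\begin{equation}
    \Ts_1 := \Gc \circ [\Ga, \Leaf, \Leaf], \qquad
    \Ts_2 := \Gc \circ [\Gb, \Gb, \Leaf], \qquad
    \Ts_3 := \Gc \circ [\Gb, \Leaf, \Ga],
\end{equation}
borrowed from the running example of~\cite{Gir20}. The minimal
$\SetP_\Gc$-consistent words are
\begin{equation}
    \SetR^{(1)} := (\{\Ga\}, \{\Gb\}, \{\Ga\}), \qquad
    \SetR^{(2)} := (\{\Ga, \Gb\}, \emptyset, \emptyset).
\end{equation}
For $\Tt = \Gc$, the last mismatches are $1$, $2$, $3$, and~\eqref{equ:word}
returns $\SetR^{(1)}$. This tree is admissible for both words, and its
coefficient on the right of~\eqref{equ:main} is $1 + 1 - 1$. For
$\Tt = \Gc \circ [\Leaf, \Gb, \Leaf]$, the last mismatches are $1$, $1$, $3$. The
first component is then $\{\Ga, \Gb\}$, which already catches $\Ts_3$, so that
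nothing is put at position $3$ and~\eqref{equ:word} returns $\SetR^{(2)}$.
\medbreak

\subsubsection{An infinite set of patterns} \label{subsubsec:infinite}
Let $\Gen$ consist of one binary letter $\Ga$, let $\SetN$ be the set of all
patterns, and take $\SetQ := \emptyset$ and
\begin{equation}
    \SetP := \left\{ \Ga \circ [\Tr, \Tr'] : \Tr, \Tr' \in \SetN \right\}.
\end{equation}
A word is $\SetP_\Ga$-consistent exactly when one of its two components contains
$\SetN$. The minimal words are $(\SetN, \emptyset)$ and $(\emptyset, \SetN)$, so
that Theorem~\ref{thm:main} applies, although every consistent word has an
infinite component.
\smallbreak

For $\Tt = \Ga$, the proof of~\cite[Lemma~2.2.2]{Gir20} starts from the word
$(\SetN, \SetN)$ and takes a minimal word contained in it, appealing to the
definition of minimality. No finite sequence of deletions of trees leads to such
a word. The step is nevertheless valid in general: a pattern can be caught at only
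$k$ positions, so that the intersection of a chain of consistent words is
consistent and Zorn's lemma applies. Formula~\eqref{equ:word} makes this argument
unnecessary. Here, all last mismatches equal $2$ and it returns
$(\emptyset, \SetN)$.
\medbreak

\subsubsection{The finiteness hypothesis}
Lemma~\ref{lem:mismatch} holds without any finiteness assumption. The hypothesis
of Theorem~\ref{thm:main} serves only to make the inner sums
of~\eqref{equ:main} finite, and it cannot be weakened. Indeed, the leaf appears
in each $\F(\SetP, \SetS_i)$, so that the corolla $\Ga$ has coefficient $\pm 1$
in every term attached to $\Ga$. The right side of~\eqref{equ:main} is therefore
a summable family of series exactly when the hypothesis holds.
\medbreak

\begin{thebibliography}{BBKK23}

\bibitem[BBKK23]{BBKK23}
A.~Bazin, L.~Beaudou, G.~Kahn, and K.~Khoshkhah.
Bounding the number of minimal transversals in tripartite 3-uniform hypergraphs.
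\emph{Discrete Math. Theor. Comput. Sci.}, 23(2):\#10, 2023.

\bibitem[BCK18]{BCK18}
B.~Bergougnoux, F.~Capelli, and M.~M. Kant\'e.
Counting minimal transversals of $\beta$-acyclic hypergraphs.
arXiv:1808.05017, 2018.

\bibitem[CP21]{CP21}
A.~T. Cherkasov and D.~Piontkovski.
Wilf classes of non-symmetric operads.
In \emph{Proceedings of ISSAC '21}. ACM, 2021. arXiv:2105.08880.

\bibitem[Gir20]{Gir20}
S.~Giraudo.
Tree series and pattern avoidance in syntax trees.
\emph{J. Combin. Theory Ser. A}, 176:105285, 2020. arXiv:1903.00677.

\bibitem[GPPT12]{GPPT12}
N.~Gabriel, K.~Peske, L.~Pudwell, and S.~Tay.
Pattern avoidance in ternary trees.
\emph{J. Integer Seq.}, 15:Article 12.1.5, 2012.

\bibitem[KP15]{KP15}
A.~Khoroshkin and D.~Piontkovski.
On generating series of finitely presented operads.
\emph{J. Algebra}, 426:377--429, 2015.

\bibitem[Lod05]{Lod05}
J.-L. Loday.
Inversion of integral series enumerating planar trees.
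\emph{S\'em. Lothar. Combin.}, 53, 2005.

\bibitem[Par93]{Par93}
S.~F. Parker.
\emph{The combinatorics of functional composition and inversion}.
PhD thesis, Brandeis University, 1993.

\bibitem[Row10]{Row10}
E.~S. Rowland.
Pattern avoidance in binary trees.
\emph{J. Combin. Theory Ser. A}, 117(6):741--758, 2010.

\bibitem[Sta12]{Sta12}
R.~P. Stanley.
\emph{Enumerative Combinatorics, Volume 1}.
Cambridge University Press, second edition, 2012.

\bibitem[Vou02]{Vou02}
G.~Voutsadakis.
Polyadic concept analysis.
\emph{Order}, 19(3):295--304, 2002.

\bibitem[Wil95]{Wil95}
R.~Wille.
The basic theorem of triadic concept analysis.
\emph{Order}, 12(2):149--158, 1995.

\end{thebibliography}

\end{document}
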